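\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[States of a perturbed Hill operator]
{A short proof of Korotyaev's theorems on the perturbed Hill operator on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korotyaev described the eigenvalues and resonances of a half-line Schr\"odinger operator whose potential is periodic outside a bounded interval. We derive his results from the Wronskian of the Dirichlet solution with its own translate. This gives short proofs of:
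1) the logarithmic law and a forbidden domain for the resonances, with a constant that is linear in the norms of the potentials,
2) the asymptotics of the counting function,
3) the parity and interlacing of the states in a gap,
4) the uniqueness and asymptotics of the state in a high gap.
A few clauses of the original statements are false as printed. We prove corrected versions of them and give counterexamples.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H$ be the self-adjoint operator in $L^2(\R_+)$ defined by
\[
H=H_0+q,\qquad H_0f=-f''+pf,\qquad f(0)=0,
\]
where $p\in L^1(\R/\Z)$ and $q\in L^2(\R_+)$ are real and $\sup\supp q=t\in(0,\infty)$. The main results of Korotyaev \cite{K} on this operator are his Theorems 1.1 and 1.2, which reappear under the same numbers in Korotyaev--Schmidt \cite{KS}. Our aim is a short proof of them.

The bands of $H_0$ are $[E_{n-1}^+,E_n^-]$ and its gaps are $\gamma_n=(E_n^-,E_n^+)$, $n\ge1$. We normalize $E_0^+=0$ and put $\gamma_0=(-\infty,0)$. If $E_n^-=E_n^+$, we call this point a closed gap. Let $\vartheta(x,\lambda),\varphi(x,\lambda)$ solve $-y''+py=\lambda y$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. Let $\Theta,\Phi$ be the corresponding solutions for the potential $V=p+q$. We usually omit $\lambda$. Put $\Delta=\frac12(\vartheta(1)+\varphi'(1))$, and let $\mu_n^2$ be the zero of $\varphi(1)$ in $[E_n^-,E_n^+]$.

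The Riemann surface $\Lambda$ of $\sqrt{1-\Delta^2}$ has a physical sheet $\Lambda_1$ and a second sheet $\Lambda_2$, joined along the bands. The copy of $\gamma_n$ on $\Lambda_j$ is $\gamma_n^{(j)}$, and $\gamma_n^c=\overline\gamma_n^{(1)}\cup\overline\gamma_n^{(2)}$. Throughout,
\[
z=\sqrt\lambda,\qquad \nu=|\Im z|,
\]
with $\Im z\ge0$ on $\Lambda_1$ and $\Im z\le0$ on $\Lambda_2$.

\medskip
\noindent{\bf Definition.} {\it A point of $\Lambda$ is a state of $H$ if, for some $h\in C_0^\infty(\R_+)$, it is a pole of the continuation of $((H-\lambda)^{-1}h,h)$ from $\Lambda_1$. Its multiplicity is the largest order of such a pole in a local parameter. States on $\Lambda_1$ are bound states (eigenvalues), states on $\Lambda_2$ are resonances, and states at branch points are virtual states. Resonances on $\gamma_n^{(2)}$, $n\ge0$, are antibound states.}
\medskip

The operator $H_0$ has one simple state $\lambda_n^0\in\gamma_n^c$, lying over $\mu_n^2$, for each open gap with $n\ge1$, and no other states; see Lemma \ref{L2}. Let $D(\lambda)=\det(I+q(H_0-\lambda)^{-1})$, continued to $\Lambda$. We write $\|f\|_x=\int_0^x|f|$ and
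\begin{gather*}
\widehat q(z)=\int_0^tq(x)e^{2izx}dx,\qquad C=3\|p+q\|_t+\tfrac32\|p\|_1,\\
n_t=\lceil t\rceil,\qquad n_0=\lceil1+2Ce^t\rceil,\qquad
\mathcal D=\{z:\ |z|>4Ce^{2t\nu}\},\\
\Pi_n=\{z:\ |\Re z-\pi n|<\tfrac12,\ \nu<\tfrac12\},\qquad n\in\Z.
\end{gather*}

\begin{theorem}\label{T1}
i) Fix $\varepsilon>0$. If $|z|\to\infty$ and $|\lambda-E_n^\pm|\ge n\varepsilon$ for all $n\ge1$, then
\begin{equation}\label{Das}
D(\lambda)=1+\frac{\widehat q(z)-\widehat q(0)}{2iz}+\frac{O(e^{t(\nu-\Im z)})}{z^2}.
\end{equation}
All states of $H$ lie in $\Lambda_2\cup\bigcup_{n\ge0}\overline\gamma_n^{(1)}$. A point which is not a state of $H_0$ is a state of $H$ iff it is a zero of $D$. The point $\lambda_n^0$ is a state of $H$ iff $\Phi(n_t,\mu_n^2)=0$.

ii) Suppose that $\lambda_n^0$ is a state of $H$. Then $D$ is analytic at $\lambda_n^0$, and $D(\lambda_n^0)\ne0$ iff this state of $H$ is simple. It is always simple if it is a bound or virtual state, or if $n\ge n_0$.

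iii) Every resonance satisfies
\begin{equation}\label{log}
|z\sin z|\le Ce^{(2t+1)\nu}.
\end{equation}
There is no resonance with $z\notin\R$ in the domain $\mathcal D\setminus\bigcup_{|n|<n_0}\Pi_n$.
\end{theorem}

\noindent{\bf Remark.} 1) The constant in \cite{K,KS} is
\[
C_F=3(\|p\|_1+\|p+q\|_t)e^{2\|p+q\|_t+\|p\|_1}\ge C.
\]

\noindent 2) Those papers state the forbidden domain as $|z|>4C_Fe^{2\nu}$, with no squares removed. Both the factor $t$ in the exponent and an exceptional set are needed; see Example 1 in Section 5.

\noindent 3) They also assert $D(\lambda_n^0)\ne0$ in ii) without exception. This can fail for an antibound state; see Example 2.
\medskip

Let $\#(H,r,X)$ count, with multiplicity, the states in $X\subset\Lambda$ with $|z|\le r$. Put
\[
p_{sn}=\int_0^1p(x)\sin2\pi nx\,dx,\qquad b_n=\int_0^tq(x)(1-\cos2\pi nx)\,dx.
\]

\begin{theorem}\label{T2}
i) Let $n\ge1$ and $\gamma_n\ne\emptyset$. The number of states on $\gamma_n^c$, counted with multiplicity, is odd. If $n\ge n_0$, there is exactly one state $\lambda_n\in\gamma_n^c$, it is simple, and
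\begin{equation}\label{as}
\sqrt{\lambda_n}=\mu_n-\frac{b_np_{sn}+O(1/n)}{2(\pi n)^2},\qquad n\to\infty.
\end{equation}
Furthermore,
\begin{equation}\label{count}
\#\Big(H,r,\Lambda_2\setminus\bigcup_n\gamma_n^{(2)}\Big)=\frac{2t+o(1)}{\pi}\,r,\qquad r\to\infty.
\end{equation}
For $\Gamma=\bigcup_{n\ge1}\gamma_n^c$ there is an integer $N_q\ge0$ such that
\begin{equation}\label{par}
\#(H,r,\Gamma)=\#(H_0,r,\Gamma)+2N_q\qquad\text{if } r\ge\pi n_0,\ \ r^2\notin\bigcup_n\overline\gamma_n.
\end{equation}

ii) An eigenvalue and an antibound state never lie over the same number.

iii) If $\lambda'<\lambda''$ are consecutive eigenvalues in $\gamma_n^{(1)}$, $n\ge0$, then the number of antibound states over $(\lambda',\lambda'')$, counted with multiplicity, is odd.
\end{theorem}

\noindent{\bf Remark.} 1) The condition $n\ge1+4C_Fe^{t\pi/2}$ of \cite{K,KS} implies $n\ge n_0$.

\noindent 2) In those papers the count \eqref{par} includes $\gamma_0^c$, and then it is false; see Example 3. Apart from the three corrections just listed, Theorems \ref{T1} and \ref{T2} contain all of \cite[Theorems 1.1, 1.2]{K}.
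\medskip

The identity which proves \eqref{as} also gives the supplementary results \cite[Theorems 1.3, 1.4]{K} in a few lines. Put $s_n=1$ if $\lambda_n^0=E_n^-$, and $s_n=-1$ if $\lambda_n^0=E_n^+$.

\begin{theorem}\label{T3}
Let $n\to\infty$ along a sequence of open gaps.

i) Let $n|p_{sn}|\to\infty$ and $n|b_n|\to\infty$. For large $n$, either $\lambda_n,\lambda_n^0$ are both eigenvalues and $b_n(\lambda_n-\lambda_n^0)>0$, or both are antibound states and $b_n(\lambda_n-\lambda_n^0)<0$.

ii) Let the states $\lambda_n^0$ be virtual. Then
\begin{equation}\label{virt}
\lambda_n=\mu_n^2+s_n|\gamma_n|\frac{(b_n+O(1/n))^2}{(2\pi n)^2}.
\end{equation}
If also $n|b_n|\to\infty$, then for large $n$ the state $\lambda_n$ is an eigenvalue when $s_nb_n>0$ and an antibound state when $s_nb_n<0$.
\end{theorem}

\begin{corollary}\label{C}
Given $\sigma_n\in\{0,1\}$, one can arrange in either of the following ways that for large $n$ the state $\lambda_n$ is an eigenvalue if $\sigma_n=1$ and an antibound state if $\sigma_n=0$.

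i) In all open gaps, by the choice of $p\in L^2(0,1)$, when a potential $q$ with $n|b_n|\to\infty$ and the gap lengths $(|\gamma_n|)\in\ell^2$ are prescribed.

ii) In all gaps where $\lambda_n^0$ is virtual, by the choice of $q$, when $p$ and $t\ge\frac12$ are prescribed.
\end{corollary}

\noindent{\bf Remark.} In \cite{K} formula \eqref{virt} is written for $\sqrt{\lambda_n}-\mu_n$; there $|\gamma_n|$ should be the length of the gap in the variable $z$, as in the proof given there. The condition $t\ge\frac12$ is absent from \cite{K}, but it cannot be dropped; see Example 4.
\medskip

For $p=0$, formula \eqref{count} is due to Zworski \cite{Z}, see also Froese \cite{Fr}, and Theorem \ref{T2} iii) is due to Simon \cite{S2} and Korotyaev \cite{K1}. The periodic problem on the whole line is treated in \cite{K3}. Jacobi analogues were obtained by Iantchenko and Korotyaev \cite{IK} and by Kozhan \cite{Ko}. Kozhan works, as we do, with the Weyl function on the two-sheeted surface.

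From \cite{K} we keep the reduction to the zeros of an entire function $F$, the use of the theorems of Rouch\'e and Levinson, and the deduction of interlacing from the sign of the derivative of $F$. In \cite{K,KS} the function $F$ is $\varphi(1)$ times the product of the values of $D$ on the two sheets. The zeros and poles of these factors may cancel, which leads to a long analysis of cases \cite[Lemmas 2.1, 3.2--3.5]{K}. We start instead from the formula
\[
F=\Phi(t+1)\Phi'(t)-\Phi'(t+1)\Phi(t).
\]
Thus $F$ vanishes exactly when $\Phi$ is a Floquet solution beyond $t$, and the multiplier tells us the sheet. Green's formula then gives the derivative of $F$, the estimate of $F$, and an exact equation for $\lambda_n-\mu_n^2$. We need neither Jost solutions nor the conformal mapping by the quasimomentum, and no identities for the shifted periodic potential. The Paley--Wiener type theorem of \cite{Fr}, which \cite{K} uses to find the exponential type of $F$, is not needed either. In our form that step is an instance of the local Borg--Marchenko theorem \cite{S1,GS}, and we prove it in full by Bennewitz's argument \cite{B}.

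Section 2 collects textbook material. Section 3 contains four lemmas on $F$, and Section 4 deduces the theorems. Section 5 contains the counterexamples and is not used in the proofs.

\section{Preliminaries}

A dot denotes $\partial_\lambda$, and $\{f,g\}=fg'-f'g$. Green's formula reads
\begin{equation}\label{green}
\{f,g\}'=(U_2-U_1)fg\qquad\text{if}\quad f''=U_1f,\quad g''=U_2g.
\end{equation}
Put $N(x)=\|V\|_x$ and let $z\ne0$. In the iteration series for
\begin{equation}\label{volt}
\Phi(x)=\frac{\sin zx}{z}+\int_0^x\frac{\sin z(x-s)}{z}V(s)\Phi(s)\,ds
\end{equation}
the $k$-th term of $z\Phi$ is bounded by $e^{\nu x}(N(x)/|z|)^k/k!$. The same is true for $\Phi'$ and $\Theta$. Hence
\begin{equation}\label{est}
\begin{gathered}
|z\Phi(x)|\le e^{\nu x+N(x)/|z|},\\
\max\{|z\Phi-\sin zx|,\,|\Phi'-\cos zx|,\,|\Theta-\cos zx|\}\le e^{\nu x}\big(e^{N(x)/|z|}-1\big).
\end{gathered}
\end{equation}
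These bounds apply to any locally integrable potential, from any initial point and in either direction.

We use the following facts of Floquet theory \cite{BES}. The shift $y\mapsto y(\cdot+1)$ on the solutions of $-y''+py=\lambda y$ has determinant $1$ and trace $2\Delta$. It is scalar only at the closed gaps. Inside the bands $|\Delta|<1$, and on $\gamma_n$ we have $(-1)^n\Delta>1$. The zeros of $1-\Delta^2$ are the numbers $E_n^\pm=(\pi n)^2+O(1)$; they are double at the closed gaps and simple otherwise. The simple ones are the branch points of $\Lambda$. The zeros of $\varphi(1)$ are the numbers $\mu_n^2$, $n\ge1$, and they are simple.

The eigenvalues of the shift (the multipliers) are $\rho^{\pm1}$, where $\rho=\Delta+i\sqrt{1-\Delta^2}$ is analytic on $\Lambda$ and $|\rho|<1$ on $\Lambda_1$. The Floquet solution
\[
\psi=\vartheta+m_0\varphi,\qquad m_0=\frac{\rho-\vartheta(1)}{\varphi(1)},
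\]
satisfies $\psi(x+1)=\rho\psi(x)$. Its standard asymptotics are needed only for \eqref{Das}.

\begin{lemma}\label{L0}
If $|z|\to\infty$ and $\dist(z,\pi\Z)\ge\varepsilon>0$, then $\psi(x)=e^{izx}(1+O(1/z))$ uniformly for $x\in[0,t]$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon<1$. On the set considered, $e^\nu=O(\sin z)$ and $\Delta=\cos z+O(e^\nu/z)$. Hence $\sqrt{1-\Delta^2}=\pm(1+O(1/z))\sin z$. The sign is constant by connectedness, and it is plus because $|\rho|<1$ for $z\in i\R_+$. So $\rho^{\pm1}=e^{\pm iz}+O(e^\nu/z)$, and the larger of the two exponentials gives $\rho=e^{iz}(1+O(1/z))$.

It now suffices to take $x\in[0,1]$. Let $\chi$ be the solution with Cauchy data $(0,-1)$ at $x=1$. Then $\chi(0)=\varphi(1)$, so $\varphi(1)\psi=\chi+\rho\varphi$. By \eqref{est},
\[
z\varphi(1)\psi(x)=\sin z(1-x)+e^{iz}\sin zx+O(e^\nu e^{izx}/z)=e^{izx}\big(\sin z+O(e^\nu/z)\big).
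\]
Divide by $z\varphi(1)=\sin z+O(e^\nu/z)$.
\end{proof}

Finally, we recall a classical theorem \cite[Ch.~III]{Koo}.

\medskip
\noindent{\bf Theorem (Levinson).} {\it Let $f\not\equiv0$ be an even entire function of exponential type, bounded on $\R$, and let $\sigma=\limsup_{\tau\to+\infty}\tau^{-1}\log|f(i\tau)|$. Then $f$ has $(2\sigma/\pi+o(1))r$ zeros in $|z|\le r$. For each $\varepsilon>0$, all but $o(r)$ of them lie in the sectors $|\arg(\pm z)|<\varepsilon$.}

\section{Spectral properties of $H$}

For $x\ge t$ the functions $\Theta,\Phi$ form a basis of solutions of the periodic equation. We write the shift in this basis:
\begin{equation}\label{shift}
\Theta(x+1)=A\Theta(x)+B\Phi(x),\qquad \Phi(x+1)=F\Theta(x)+\omega\Phi(x),\qquad x\ge t.
\end{equation}
Since $\{\Theta,\Phi\}=1$, the coefficients are Wronskians. They are therefore entire in $\lambda$ and real on $\R$, and
\begin{equation}\label{F}
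F=\{\Phi(\cdot+1),\Phi\}(t),\qquad A\omega-BF=1,\qquad A+\omega=2\Delta.
\end{equation}
At a zero of $F$ the multipliers are $\omega$ and $A=1/\omega$, and $\Phi(x+1)=\omega\Phi(x)$ for $x\ge t$. The first two lemmas use only that $q$ vanishes beyond $t$. So they apply also to $H_0$, for which $F=\varphi(1)$ and $A=\vartheta(1)$.

\begin{lemma}\label{L1}
i) $F$ has no zeros inside the bands. It has an odd number of zeros, counted with multiplicity, on each segment $[E_n^-,E_n^+]$, $n\ge1$.

ii) At every zero of $F$,
\begin{equation}\label{dF}
\omega\dot F=\int_0^{t+1}\Phi^2dx-\omega^2\int_0^t\Phi^2dx.
\end{equation}
In particular, $\omega\dot F>0$ at a real zero with $|\omega|\le1$.
\end{lemma}

\begin{proof}
i) Inside a band the shift has no real eigenvector. Hence the quadratic form $y\mapsto\{y(\cdot+1),y\}$ on the real solutions of the periodic equation on $[t,\infty)$ is definite. Its values at $\Phi$ and $\varphi$ are $F$ and $\varphi(1)$, so these numbers have the same sign. The sign of $\varphi(1)$ alternates from band to band.

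ii) Since $\dot\Phi''=(V-\lambda)\dot\Phi-\Phi$, we have $\{\dot\Phi,\Phi\}(x)=\int_0^x\Phi^2$. Differentiate \eqref{F} and then use $\Phi(x+1)=\omega\Phi(x)$:
\[
\dot F=\omega^{-1}\{\dot\Phi,\Phi\}(t+1)-\omega\{\dot\Phi,\Phi\}(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
i) The states of $H$ are the poles of $m=(\rho-A)/F$ on $\Lambda$, with the same multiplicities.

ii) No state lies over a closed gap. Over any other $\lambda_*\in\C$ there is a state iff $F(\lambda_*)=0$. This state is unique: it is the point at which $\rho=\omega$. Its multiplicity is the order of the zero of $F$. Bound and virtual states are simple.
\end{lemma}

\begin{proof}
i) By \eqref{shift} and \eqref{F}, the solution $\Theta+m\Phi$ has the multiplier $\rho$ for $x\ge t$. Hence on $\Lambda_1$ it is square integrable, and the resolvent kernel is
\[
\Phi(x)\Theta(s)+m\Phi(x)\Phi(s),\qquad x\le s.
\]
So $((H-\lambda)^{-1}h,h)$ is an entire function plus $m\int\Phi h\int\Phi\overline h$. At any given $\lambda$ we can choose a real $h$ with $\int\Phi h\ne0$.

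ii) A pole of $m$ requires $F(\lambda_*)=0$, so assume this. If $\omega^2\ne1$, there are two points over $\lambda_*$, and $\lambda$ is a local parameter at both. At the point with $\rho=\omega$ we have $\rho\ne A$, so $m$ has a pole of the same order as $1/F$. At the other point $m$ is regular, because the identity $(\rho-A)(\rho-\omega)=BF$ gives $m=B/(\rho-\omega)$.

If $\omega^2=1$, then $\lambda_*$ is one of the $E_n^\pm$, and it is a simple zero of $F$ by \eqref{dF}. Both terms of $\rho-A=(\Delta-A)+i\sqrt{1-\Delta^2}$ vanish at $\lambda_*$. At a closed gap $\lambda$ is a local parameter, so $m$ is regular. At a branch point, in the parameter $\sqrt{\lambda-\lambda_*}$, the zero of $\rho-A$ is simple and that of $F$ is double. So $m$ has a simple pole.

Finally, a bound state is real and has $|\omega|=|\rho|<1$, so it is simple by \eqref{dF}.
\end{proof}

\begin{lemma}\label{L3}
i) For $|z|\ge C$,
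\begin{equation}\label{Fest}
|zF(z^2)-\sin z|\le C|z|^{-1}e^{(2t+1)\nu}.
\end{equation}

ii) All zeros of $F(z^2)$ in $\mathcal D$ lie in the squares $\Pi_n$. For $|n|\ge n_0$ the square $\Pi_n$ contains exactly one zero, which is real and simple.

iii) For $n\ge n_0$ the segment $[E_n^-,E_n^+]$ lies in $I_n=[\pi^2(n-\frac12)^2,\pi^2(n+\frac12)^2]$ and contains exactly one zero of $F$, which is simple.
\end{lemma}

\begin{proof}
i) Green's formula for $\Phi(\cdot+1)$ and $\Phi$ gives
\begin{equation}\label{Fint}
F=\Phi(1)+\int_0^t\big(V(x)-V(x+1)\big)\Phi(x)\Phi(x+1)\,dx.
\end{equation}
Put $M(x)=(N(x)+N(x+1))/|z|$. By \eqref{est},
\[
|zF-\sin z|\le e^{(2t+1)\nu}\Big(e^{M(0)}-1+\int_0^tM'e^Mdx\Big)=e^{(2t+1)\nu}\big(e^{M(t)}-1\big).
\]
Here $M(t)=2C/(3|z|)\le\frac23$, and $e^u-1\le\frac32u$ for $0\le u\le\frac23$.

ii) In $\mathcal D$ the right side of \eqref{Fest} is less than $e^\nu/4$. Outside the squares $|\sin z|\ge e^\nu/4$. Indeed, if $\nu\ge\frac12$ then $|\sin z|\ge\sinh\nu>e^\nu/4$, and otherwise $|\sin z|\ge\sin\frac12>e^{1/2}/4$. This gives the first claim. For $|n|\ge n_0$ we have $\overline\Pi_n\subset\mathcal D$, and Rouch\'e's theorem gives exactly one zero in $\Pi_n$. It is real by symmetry.

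iii) By ii), each $I_n$ with $n\ge n_0$ contains exactly one zero of $F$. At the ends of $I_n$ we have $\cos z=0$, so $|\Delta|\le e^{\|p\|_1/|z|}-1<1$ by \eqref{est}. Thus these ends lie inside bands. By Lemma \ref{L1} i), $I_n$ contains exactly one segment $[E_j^-,E_j^+]$. Hence $j-n$ does not depend on $n$, and it is zero because $E_j^\pm=(\pi j)^2+O(1)$.
\end{proof}

\begin{lemma}\label{L4}
$\limsup_{\tau\to+\infty}\tau^{-1}\log|F(-\tau^2)|=2t+1$.
\end{lemma}

\begin{proof}
We follow \cite{B}. The upper bound comes from \eqref{Fest}. If it is strict, then $F(-\tau^2)=O(e^{(2s+1)\tau})$ for some $s\in(0,t)$. For $j=0,1$ let $u_j,v_j$ solve $-y''+V(x+j)y=z^2y$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=t$. Then $\Phi(x+j)=\Phi(t+j)u_j(x)+\Phi'(t+j)v_j(x)$, and \eqref{F} gives
\[
u_0v_1-u_1v_0=\frac{\Phi(x)}{\Phi(t)}\,v_1-\frac{\Phi(x+1)}{\Phi(t+1)}\,v_0-\frac{Fv_0v_1}{\Phi(t)\Phi(t+1)}.
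\]
Fix $x\in(s,t)$ and let $z=i\tau$, $\tau\to+\infty$. By \eqref{est}, $\Phi(y)\sim e^{\tau y}/(2\tau)$ for each $y>0$, and $v_j(x)=O(e^{\tau(t-x)}/\tau)$. So the first two terms on the right are $O(1/\tau)$, and the third is $O(e^{-2(x-s)\tau})$.

The left side is an even entire function of $z$ of exponential type, bounded on $\R$. We have shown that it tends to zero along $i\R$. By the Phragm\'en--Lindel\"of principle in the four quadrants it is bounded, and hence identically zero.

Now fix $z$. We have $u_0/v_0=u_1/v_1$ on $(s,t)$, apart from finitely many points. Differentiation in $x$ gives $v_0^2=v_1^2$, whence $v_0''/v_0=v_1''/v_1$. So $q(x)=q(x+1)$ a.e.\ on $(s,t)$, and trivially also for $x>t$. As $q$ has compact support, it vanishes on $(s,\infty)$. This contradicts $\sup\supp q=t$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
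i), ii) We first verify the Jost--Pais formula \cite{JP} in the form
\begin{equation}\label{JP}
D=1+\int_0^tq\psi\Phi\,dx=\{\psi,\Phi\}(t).
\end{equation}
The second equality is \eqref{green}. For the first, take a non-real $\lambda\in\Lambda_1$ and compute the determinant in $L^2(0,t)$. The kernel of $(H_0-\lambda)^{-1}$ is $\varphi(x)\psi(s)-K(x,s)$, where $K(x,s)=\varphi(x)\psi(s)-\psi(x)\varphi(s)$ for $s<x$ and $K=0$ otherwise. The Volterra operator $qK$ is of trace class together with $q(H_0-\lambda)^{-1}$, so $\det(I-qK)=1$. Variation of constants gives $\Phi=\varphi+Kq\Phi$, and so $(I-qK)^{-1}q\varphi=q\Phi$. The formula for a rank one determinant now yields \eqref{JP}, which continues to $\Lambda$.

For large $|z|$ the condition in i) implies $\dist(z,\pi\Z)\ge\varepsilon/7$. Inserting Lemma \ref{L0} and $\Phi=z^{-1}\sin zx+O(e^{\nu x}/z^2)$ into \eqref{JP}, we obtain \eqref{Das}.

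States on $\Lambda_1$ are real by self-adjointness. By Lemmas \ref{L1} and \ref{L2}, no state lies inside a band or over a closed gap. This gives the location of the states.

For $x\ge t$ the solutions $\psi$ and $\Theta+m\Phi$ have the same multiplier, so they are proportional. By \eqref{JP} the factor is $D$:
\[
\vartheta+m_0\varphi=D\,(\Theta+m\Phi),\qquad x\ge t.
\]
Let $\kappa,\kappa_0\ge0$ be the multiplicities of a point of $\Lambda$ as a state of $H$ and of $H_0$. The Cauchy data of $\Theta+m\Phi$ at $t$ are obtained from the vector $(1,m)$ by an entire matrix with determinant $1$. So they have a pole of order exactly $\kappa$. Likewise, those of the left side have a pole of order exactly $\kappa_0$. Therefore the order of vanishing of $D$ at this point is
\[
\ord D=\kappa-\kappa_0.
\]
For $\kappa_0=0$ this is the claim on the zeros of $D$. For $\kappa_0=1$ it gives ii), by Lemmas \ref{L2} and \ref{L3} iii).

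At $\lambda_n^0$ the shift is not scalar, so the solutions with multiplier $\rho$ are the multiples of $\varphi$. These are exactly the solutions vanishing at $n_t$. By Lemma \ref{L2}, $\lambda_n^0$ is a state of $H$ iff $\Phi$ is such a solution on $[t,\infty)$, that is, iff $\Phi(n_t,\mu_n^2)=0$.

iii) Resonances lie over zeros of $F$. For $|z|\ge C$, \eqref{log} follows from \eqref{Fest}, and for $|z|<C$ it follows from $|\sin z|\le e^\nu$. The last claim follows from Lemma \ref{L3} ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
i) By Lemma \ref{L2}, the first two claims are Lemma \ref{L1} i) and Lemma \ref{L3} iii). They imply \eqref{par}, since $H_0$ has one state on each nonempty $\gamma_n^c$, $n\ge1$.

By \eqref{Fest} and Lemma \ref{L4}, Levinson's theorem applies to $F(z^2)$ with $\sigma=2t+1$. So $F$ has $(2t+1+o(1))r/\pi$ zeros in $|\lambda|\le r^2$, and $o(r)$ of them are negative. By Lemma \ref{L3}, $r/\pi+O(1)$ of them are non-negative. The remaining zeros correspond to the non-real resonances. This proves \eqref{count}.

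To prove \eqref{as}, write $\Phi=\Phi(\cdot,\lambda_n)$ and $\varphi=\varphi(\cdot,\mu_n^2)$, and let $\omega,\omega_0$ be their multipliers. Put
\[
\delta=\lambda_n-\mu_n^2,\qquad\eta=1-\omega\omega_0.
\]
The function $W=\{\varphi,\Phi\}$ satisfies $W(0)=0$, $W'=(q-\delta)\varphi\Phi$ and $W(t+1)=\omega\omega_0W(t)$. Hence
\begin{equation}\label{exact}
\delta\int_t^{t+1}\varphi\Phi\,dx=\eta\int_0^t(q-\delta)\varphi\Phi\,dx.
\end{equation}
Both $\sqrt{\lambda_n}$ and $\mu_n$ are $\pi n+O(1/n)$. By \eqref{est}, both $\pi n\Phi$ and $\pi n\varphi$ are $\sin\pi nx+O(1/n)$ on $[0,n_t+1]$. The derivative of \eqref{volt} then gives
\[
(-1)^{nj}\Phi'(j)=1+\frac1{2\pi n}\int_0^jV(x)\sin2\pi nx\,dx+O(n^{-2}),\qquad j=n_t,\ n_t+1.
\]
We have $\omega=\Phi'(n_t+1)/\Phi'(n_t)$, and the same computation applies to $\varphi$. Thus
\begin{equation}\label{mult}
(-1)^n\omega\ \text{ and }\ (-1)^n\omega_0\ \text{ are both }\ 1+\frac{p_{sn}+O(1/n)}{2\pi n}.
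\end{equation}
In particular $\eta=O(1/n)$. After multiplication by $2(\pi n)^2$, equation \eqref{exact} becomes $\delta(1+O(1/n))=\eta(b_n+O(1/n))$. So
\begin{equation}\label{delta}
\delta=\eta\,\big(b_n+O(1/n)\big),\qquad\eta=-\frac{p_{sn}+O(1/n)}{\pi n}.
\end{equation}
Division by $\sqrt{\lambda_n}+\mu_n=2\pi n+O(1/n)$ gives \eqref{as}.

ii) By Lemma \ref{L2}, at most one state lies over any number.

iii) At an eigenvalue in $\gamma_n$ we have $|\omega|<1$, and $\omega$ has the sign of $\Delta$. By \eqref{dF}, $(-1)^n\dot F>0$ at both $\lambda'$ and $\lambda''$. So $F$ has an odd number of zeros in $(\lambda',\lambda'')$. None of the corresponding states is an eigenvalue, so all of them are antibound states.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
i) By \eqref{mult}, for large $n$ both states are eigenvalues if $p_{sn}<0$, and both are antibound states if $p_{sn}>0$. By \eqref{delta}, $\delta$ has the sign of $-p_{sn}b_n$.

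ii) Now $\omega_0=(-1)^n$, $\eta=1-|\omega|$ and $\delta=s_n|\delta|$. If $\delta=0$, then $\Phi$ is a multiple of $\varphi$ on $[t,\infty)$. So $\int_0^tq\varphi\Phi=W(t)=0$. Hence $b_n=O(1/n)$, and \eqref{virt} holds.

Let $\delta\ne0$. Cauchy's estimates for $\Delta-\cos z$ on $|z-\pi n|\le1$ give $(-1)^{n+1}\ddot\Delta=(1+O(1/n))(2\pi n)^{-2}$ on $\gamma_n$. Since $(-1)^n\Delta-1$ vanishes at both ends of $\gamma_n$,
\[
\eta^2=2|\omega|\big((-1)^n\Delta(\lambda_n)-1\big)=|\delta|\,(|\gamma_n|-|\delta|)\,\frac{1+O(1/n)}{(2\pi n)^2}.
\]
Insert this in the square of the first formula in \eqref{delta}, cancel $|\delta|$ and solve for $|\delta|$. This gives \eqref{virt}. If $n|b_n|\to\infty$, then $\delta\ne0$ for large $n$, and by \eqref{delta} the number $1-|\omega|$ has the sign of $s_nb_n$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
We choose the signs $s_nb_n$ in Theorem \ref{T3} ii), as in \cite{K}.

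i) By \cite{K2}, every non-negative sequence in $\ell^2$ is the sequence of gap lengths of some $p\in L^2(0,1)$, and the positions of the states $\lambda_n^0$ on the sets $\gamma_n^c$ can be prescribed at will. Put $\lambda_n^0$ at the end of the gap for which $(2\sigma_n-1)s_nb_n\ge0$.

ii) Let $q=-4\sum(2\sigma_n-1)s_nn^{-3/4}\cos2\pi nx$ on $[0,\frac12]$ and $q=0$ elsewhere, the sum being over the gaps in question. Then $b_n=(2\sigma_n-1)s_nn^{-3/4}$ for these $n$. If the support of $q$ does not reach $t$, add a function from $C_0^\infty(\R_+)$ with mean zero whose support ends at $t$. This changes $b_n$ by $O(1/n)$.
\end{proof}

\section{Counterexamples}

In Examples 1 and 4 we use the Mathieu potential $\cos2\pi x+\mathrm{const}$. All its gaps are open by Ince's theorem, and all its states $\lambda_n^0$ are virtual because it is even; see \cite{BES}.

\medskip
\noindent{\bf Example 1 (the forbidden domain).} Let $p$ be the Mathieu potential, $t\in\N$, and $q=-p$ on $[0,t]$. Then $C_F$ does not depend on $t$. By \eqref{JP}, $D=\rho^t(\cos zt-m_0z^{-1}\sin zt)$. So $D$ vanishes where
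\[
e^{2izt}=w(z),\qquad w=\frac{m_0+iz}{m_0-iz}.
\]
Inside the bands $m_0$ is not real, so $|w|\ne1$. At the ends of the gaps $m_0$ is real or infinite, so $|w|\to1$. Fix $z_*>8C_F$ with $z_*^2$ inside a band and $\frac12<|w(z_*)|<2$. Let $j$ be the integer nearest to $tz_*/\pi$. For large $t$, Rouch\'e's theorem gives a root $z=z_*+O(1/t)$ of $2i(tz-\pi j)=\log w(z)$, and $1<e^{2t\nu}<2$ at this root. It is a non-real resonance with $|z|>4C_Fe^{2t\nu}\ge4C_Fe^{2\nu}$. So an exceptional set is needed with either exponent.

The exponent $2\nu$ fails even at high energy. For $p=0$ and $q=1$ on $[0,t]$, the large resonances satisfy $e^{2ikt}=(z+k)^2$, where $k=\sqrt{z^2-1}=z+O(1/z)$. Hence $e^{2t\nu}\sim4|z|^2$. If $t>2$, all but finitely many of them satisfy $|z|>4C_Fe^{2\nu}$.

\medskip
\noindent{\bf Example 2 (a common state at which $D=0$).} Choose $p$ so that $\lambda_n^0$ is an antibound state, which is possible by \cite{K2}. Then $\varphi=\varphi(\cdot,\mu_n^2)$ has a multiplier $\omega_0$ with $\omega_0^2>1$. Take a smooth $g\ge0$ whose support is an interval $[t',t]\subset(0,\infty)$ free of zeros of $\varphi$. For $s>0$ put $y=(1+sg)\varphi$, and let $q=y''/y-\varphi''/\varphi$ on $[t',t]$ and $q=0$ elsewhere. Then $q$ is bounded, $\sup\supp q=t$ and $\Phi(\cdot,\mu_n^2)=y$. So $\lambda_n^0$ is a state of $H$, and \eqref{dF} gives
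\[
\omega_0\dot F(\mu_n^2)=\int_0^1\varphi^2dx-(\omega_0^2-1)\int_0^t(y^2-\varphi^2)\,dx.
\]
This vanishes for some $s>0$. The state is then multiple, and $D(\lambda_n^0)=0$.

\medskip
\noindent{\bf Example 3 (the gap $\gamma_0$).} Let $p=0$, $t=1$ and $q=-1$ on $[0,1]$. By \eqref{Fint} and \eqref{est}, $F(-\tau^2)\sim-e^{3\tau}/(8\tau^3)$ as $\tau\to+\infty$. On $(0,\pi^2)$ the function $F$ has the sign of $\varphi(1)$, which is positive. So $H$ has an odd number of states on $\gamma_0^c$. All other gaps are closed, and $H_0$ has no states.

\medskip
\noindent{\bf Example 4 (the condition $t\ge\frac12$).} Let $p$ be the Mathieu potential, and put $G(\lambda)=\int_0^tq(x)\varphi(x,\lambda)\Phi(x,\lambda)\,dx$. By Cauchy's estimate $\dot\Phi=O(n^{-2})$ on $\gamma_n$, so \eqref{exact} gives $\delta(1+O(1/n))=2(\pi n)^2\eta\,G(\mu_n^2)$. Choose $\sigma_n$ so that $(2\sigma_n-1)s_n=(-1)^n$. If $q$ realizes this sequence, then $(-1)^nG(\mu_n^2)>0$ for large $n$. So $G(z^2)$ has at least $2r/\pi+O(1)$ zeros in $|z|\le r$. By \eqref{est} it is bounded on $\R$ and has type at most $2t$. Levinson's theorem now forces $t\ge\frac12$.

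\end{document}
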